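\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\eop}{\ $\square$\medskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Rigidity for groups of weighted composition operators]{Rigidity of $C^*$-algebras generated by groups of weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Fuchsian group of finite covolume. We prove that the
$C^*$-algebra generated by the weighted composition operators with
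symbols in $\Gamma$, on the Hardy space or a weighted Bergman space,
determines $\Gamma$ up to conformal or anticonformal conjugacy. The
proof passes through a rigidity theorem for boundary actions: if
$\Gamma$ is a lattice in a noncompact connected simple Lie group $G$
with trivial center, then the nuclear $C^*$-algebra
$L^\infty(G/P)\rtimes_r\Gamma$ determines the pair $(G,\Gamma)$. This
includes $G=PSL_2(\R)$, where Mostow rigidity fails.
\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification.} 20H10, 22E40, 37A20, 46L55, 47B33, 47L80}
\maketitle

\section{Introduction}

In \cite{Jury}, Jury set out to describe the $C^*$-algebras generated by
composition operators $C_\gamma f=f\circ\gamma$. For a non-elementary
Fuchsian group $\Gamma$ he showed that the operators $C_\gamma$,
$\gamma\in\Gamma$, generate an extension of the crossed product
$C(\T)\rtimes\Gamma$ by the compact operators. Other symbols have been
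studied since, for example in \cite{KMM,HW,SA}. Here we ask how much of
the Riemann surface $\D/\Gamma$ can be recovered from an algebra of this
kind.

The familiar algebras retain very little. If $\Gamma$ is a lattice, that
is, if $\D/\Gamma$ has finite area, then $C(\T)\rtimes\Gamma$ is purely
infinite and simple \cite{LS} and is classified by $K$-theory. It does
not change as $\Gamma$ moves in its Teichm\"uller space. The von Neumann
algebra of the action on $\T$ is the injective factor of type III$_1$ for
every lattice. Cornelissen and Marcolli \cite{CM} did recover a compact
Riemann surface, up to complex conjugation, from the boundary of a
Schottky group, but they used the zeta functions of a spectral triple. We
show that a $C^*$-algebra alone is enough, once the composition operators
are allowed weights.

For real $n\geq1$ let $A^2_n$ be the Hilbert space on $\D$ with
reproducing kernel $(1-z\overline w)^{-n}$, so that $A^2_1=H^2$ and
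$A^2_2$ is the Bergman space. Let $M_u$ denote multiplication by $u$. For
a subgroup $\Gamma$ of $\Aut(\D)$ put
$$
\W^n_\Gamma=C^*(\{M_uC_\gamma: u\in H^\infty,\ \gamma\in\Gamma\}).
$$
Our main theorem is the following.

\begin{thm}\label{T:main}
Let $\Gamma$ be a Fuchsian lattice, let $\Lambda$ be any countable
subgroup of $\Aut(\D)$, and let $n,n'\geq1$. If
$\W^n_\Gamma\cong\W^{n'}_\Lambda$ as $C^*$-algebras, then
$\Lambda=g\Gamma g^{-1}$ for a conformal or anticonformal automorphism
$g$ of $\D$.

Conversely, if $\Lambda=g\Gamma g^{-1}$, then $\W^n_\Gamma$ and
$\W^n_\Lambda$ are isomorphic when $g$ is conformal and anti-isomorphic
when $g$ is anticonformal.
\end{thm}

\noindent
Thus, for lattices, $\W^n_\Gamma$ up to isomorphism and anti-isomorphism
is a complete invariant of the hyperbolic orbifold $\D/\Gamma$. The
isomorphism is not assumed to preserve any subalgebra, state or flow.
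There is a similar result on the unit ball (Theorem~\ref{T:ball}).

We will deduce Theorem~\ref{T:main} from a theorem about all simple Lie
groups. Throughout, $G$ and $H$ are connected noncompact simple Lie groups
with trivial center, $P<G$ and $Q<H$ are minimal parabolic subgroups, and
$G/P$, $H/Q$ carry the Lebesgue measure class. The symbol $\rtimes_r$
always denotes the reduced \emph{$C^*$-algebraic} crossed product. An
orbit equivalence is called \emph{bounded} if each of its two cocycles
takes only finitely many values on each group element.

\begin{thm}\label{T:lie}
For lattices $\Gamma<G$ and $\Lambda<H$ the following are equivalent:
\begin{enumerate}
\item $L^\infty(G/P)\rtimes_r\Gamma\cong L^\infty(H/Q)\rtimes_r\Lambda$;
\item the actions of $\Gamma$ on $G/P$ and of $\Lambda$ on $H/Q$ are
boundedly orbit equivalent;
\item there is an isomorphism of Lie groups $G\to H$ carrying $\Gamma$
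onto $\Lambda$.
\end{enumerate}
\end{thm}

\noindent
The word ``boundedly'' cannot be omitted. All of these actions are
amenable and of type III$_1$, so any two are orbit equivalent \cite{CFW}.
The $C^*$-algebra in (1) lies between $C(G/P)\rtimes\Gamma$ and an
injective factor, and it is nuclear.

Finally, we indicate the relation to earlier work. It is classical that a
nonsingular \emph{conjugacy} between the boundary actions of Fuchsian
lattices is M\"obius; see \cite{Sul2}. In Theorem~\ref{T:lie} neither a
conjugacy nor an isomorphism of the groups is given. Boutonnet and
Houdayer \cite{BH} and Houdayer and Ioana \cite{HI} recover the rank and
the Weyl group of $G$ from \emph{inclusions} of $L(\Gamma)$ in boundary
von Neumann algebras. For $\ell^\infty(\Gamma)\rtimes_r\Gamma$, the
uniform Roe algebra, the work of \cite{SW,BF,BBFKVW} recovers the coarse
geometry of $\Gamma$. We apply that work on individual orbits; related
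algebras of nonsingular actions appear in \cite{LVW}. Coarse geometry
cannot distinguish two cocompact lattices in the same group, so the main
step is to show that the resulting measurable family of quasi-isometries
is algebraic. Measurable families of boundary maps, combined with Ratner's
theory, were used by Furman \cite{Fur} for measure equivalence in higher
rank, and our use of them is modeled on his and on \cite{Rat}.

\section{Preliminaries}

Let $m$ be normalized Lebesgue measure on $\T$. The norm of $A^2_n$ is
that of $L^2(\mu_n)$, where $\mu_1=m$ and
$d\mu_n=\frac{n-1}{\pi}(1-|z|^2)^{n-2}dA$ for $n>1$. We write $k_z$ for
the \emph{normalized} reproducing kernel at $z$. For $f\in L^\infty(\T)$
let $\tilde f$ be equal to $f$ on $\T$ and to the Poisson integral of $f$
on $\D$, and let $T_f$ be the compression to $A^2_n$ of multiplication by
$\tilde f$. The map $f\mapsto T_f$ is unital, positive and weak-$*$
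continuous, and $T_u=M_u$ for $u\in H^\infty$. The algebra $C^*(M_z)$
contains the compact operators $\K$, and $T_fT_{f'}-T_{ff'}$ is compact
for $f,f'\in C(\T)$.

For $\gamma\in\Aut(\D)$ with $a=\gamma^{-1}(0)$ let
$h_\gamma(z)=(1-\overline az)^n(1-|a|^2)^{-n/2}$. The transformation rule
for the kernel gives, as in \cite[Section 3]{Jury},
\begin{equation}\label{E:kernel}
\begin{gathered}
C_\gamma C_\gamma^*=M_{h_\gamma}M_{h_\gamma}^*,\qquad
C_\gamma^*k_z=|h_\gamma(z)|\,k_{\gamma z},\\
|h_{\gamma\eta}|=|h_\gamma\circ\eta|\,|h_\eta|.
\end{gathered}
\end{equation}

Next let a countable group $\Gamma$ act essentially freely and
nonsingularly on a standard probability space $(X,m)$. The algebra
$L^\infty(X)\rtimes_r\Gamma$ is the norm closure of the finite sums
$a=\sum f_\gamma u_\gamma$, where
$u_\gamma fu_\gamma^*=f\circ\gamma^{-1}$. A point $x$ is \emph{free} if
its stabilizer is trivial. For such $x$ we let $\pi_x$ act on
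$\ell^2(\Gamma x)$ by
$$
\pi_x(f)\delta_y=f(y)\delta_y,\qquad \pi_x(u_\gamma)\delta_y=\delta_{\gamma y}.
$$
For a finite sum $a$, the operator $\pi_x(a)$ is defined for almost every
$x$, and $\|a\|=\operatorname{ess\,sup}_x\|\pi_x(a)\|$. The formula
$\varphi(a)=\int\langle\pi_x(a)\delta_x,\delta_x\rangle\,dm(x)$ defines a
faithful state. The weak closure of the crossed product in the GNS
representation of $\varphi$ is the group measure space von Neumann
algebra, which is a factor if the action is ergodic.

For a lattice $\Gamma<G$, Moore's theorem \cite[Chapter 2]{ZimBook} says
that every noncompact closed subgroup of $G$ acts ergodically on the
probability space $\Gamma\backslash G$. The action of $\Gamma$ on $G/P$ is
therefore ergodic. It is also essentially free and topologically amenable.
The last property passes to the spectrum of $L^\infty(G/P)$, on which the
action is topologically free. Hence we have:

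\begin{thm}[\cite{AD,AS}]\label{T:as}
If $\Gamma<G$ is a lattice, then the full and reduced crossed products of
$L^\infty(G/P)$ by $\Gamma$ coincide and are nuclear, and every nonzero
closed ideal has nonzero intersection with $L^\infty(G/P)$.
\end{thm}

We give each countable group a proper length function (a word length, if
it is finitely generated) and the corresponding left-invariant metric. A
free orbit $\Gamma x$ is metrized through the bijection
$\eta\mapsto\eta^{-1}x$. Its \emph{uniform Roe algebra} $C^*_u(\Gamma x)$
is the $C^*$-algebra generated by $\ell^\infty(\Gamma x)$ and the
$\pi_x(u_\gamma)$. The next theorem combines Proposition 1.10 and
Corollary 3.3 of \cite{BBFKVW}.

\begin{thm}\label{T:roe}
Let $Z,Z'$ be uniformly locally finite metric spaces and let
$w:\ell^2(Z)\to\ell^2(Z')$ be a unitary with $wC^*_u(Z)w^*=C^*_u(Z')$. If
$\theta(z)\in Z'$ maximizes $|\langle w\delta_z,\delta_{\theta(z)}\rangle|$
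for each $z\in Z$, then $\theta$ is a coarse equivalence.
\end{thm}

Lattices are finitely generated, so coarse equivalences between them are
quasi-isometries. These are described by the following results of Mostow
\cite{Mos}, Pansu \cite{Pan}, Schwartz \cite{Sch}, Kleiner--Leeb \cite{KL}
and Eskin \cite{Esk}; see also \cite{Chow} and the survey \cite{Farb}.

\begin{thm}\label{T:qi}
Let $q:\Gamma\to\Lambda$ be a quasi-isometry between lattices $\Gamma<G$
and $\Lambda<H$. Then $G\cong H$, and $\Gamma$ is cocompact if and only if
$\Lambda$ is. Identify $H$ with $G$, and suppose $G\not\cong PSL_2(\R)$.
\begin{enumerate}
\item If $\Gamma$ is cocompact and the symmetric space of $G$ is a real or
complex hyperbolic space, then $q$ induces a quasiconformal homeomorphism
of the sphere $G/P$. This map has an invertible differential (in Pansu's
sense in the complex case) almost everywhere. If the differential is
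almost everywhere conformal on the horizontal distribution, then the
homeomorphism is the boundary map of an isometry.
\item In all other cases there is a unique $\alpha\in\Aut(G)$ such that
$q$ and $\alpha|_\Gamma$ are at bounded distance in a left-invariant
Riemannian metric on $G$.
\end{enumerate}
\end{thm}

\noindent
(In the real case the horizontal distribution is the whole tangent
bundle.) Lastly, the identity component of $P$ is epimorphic in $G$, so
the following is a special case of a theorem of Mozes, which rests on
Ratner's measure classification.

\begin{thm}[\cite{Moz}]\label{T:mozes}
Let $\Gamma,\Lambda<G$ be lattices. A Borel probability measure on
$\Gamma\backslash G\times\Lambda\backslash G$ which is invariant under the
diagonal action of $P$ is invariant under the diagonal action of $G$.
\end{thm}

\section{The symbol map}

\subsection{The disk}
In this section we reduce Theorem~\ref{T:main} to a statement about
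crossed products:

\begin{thm}\label{T:reduce}
Let $\Gamma$ be a Fuchsian lattice and let $\Lambda<\Aut(\D)$ be
countable. If $\W^n_\Gamma\cong\W^{n'}_\Lambda$, then
$L^\infty(\T)\rtimes_r\Gamma\cong L^\infty(\T)\rtimes_r\Lambda$.
\end{thm}

We will construct a homomorphism from $\W^n_\Gamma$ onto the crossed
product and show that it is a pointwise limit, in a suitable sense, of
weak-$*$ continuous maps. This property is preserved by isomorphisms. We
begin with two lemmas.

\begin{lem}\label{L:gen}
$\W^n_\Gamma$ is generated by the operators $T_f$, $f\in L^\infty(\T)$,
and $C_\gamma$, $\gamma\in\Gamma$.
\end{lem}
\Prf We need only show that $T_f\in\W^n_\Gamma$ for real $f$. The Toeplitz
operator with symbol $\overline uv$, where $u,v\in H^\infty$, is
$M_u^*M_v$. The closed span of the functions $\overline uv$ in
$L^\infty(\mu_n)$ is a $C^*$-algebra. It contains $\tilde f$, because
$\tilde f=\frac12\log(\overline uu)$ for an invertible outer function $u$.
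\eop

\begin{lem}\label{L:eigen}
Let $f\in L^\infty(\T)$. For almost every $x\in\T$,
$\|(T_f-f(x))k_z\|\to0$ as $z\to x$ nontangentially.
\end{lem}
\Prf Put $b=|f-f(x)|^2$. By Jensen's inequality and the mean value
property,
$$
\|(T_f-f(x))k_z\|^2\leq\int|\tilde f-f(x)|^2|k_z|^2\,d\mu_n
\leq\int\tilde b\,|k_z|^2\,d\mu_n=\tilde b(z).
$$
Now expand the square and apply Fatou's theorem to $f$ and $|f|^2$. \eop

\begin{prop}\label{P:symbol}
For every countable $\Gamma<\Aut(\D)$ there is a surjective
$*$-homomorphism $\sigma:\W^n_\Gamma\to L^\infty(\T)\rtimes_r\Gamma$ which
annihilates $\K$ and satisfies $\sigma(T_f)=f$ and
$\sigma(C_\gamma^*)=u_\gamma|h_\gamma|$. Moreover,
\begin{equation}\label{E:state}
\varphi(\sigma(a))=\lim_{r\to1}\int_\T\langle ak_{rx},k_{rx}\rangle\,dm(x),
\qquad a\in\W^n_\Gamma.
\end{equation}
\end{prop}
\Prf Let $a$ be a polynomial in the generators of Lemma~\ref{L:gen} and
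their adjoints. Let $\hat a$ be the same polynomial in their proposed
images. For a free point $x\in\T$ and $y=\eta x\in\Gamma x$, set
$e^r_y=k_{\eta(rx)}$. As $r\to1$ the point $\eta(rx)$ tends
nontangentially to $y$. So the vectors $e^r_y$ tend weakly to zero and are
asymptotically orthonormal. For almost every $x$, all $y\in\Gamma x$, and
all $f,\gamma$ occurring in $a$, Lemma~\ref{L:eigen} and \eqref{E:kernel}
give
\begin{gather*}
T_fe^r_y=f(y)e^r_y+o(1),\qquad
C_\gamma^*e^r_y=|h_\gamma(y)|e^r_{\gamma y}+o(1),\\
C_\gamma e^r_{\gamma y}
=|h_\gamma(\eta(rx))|^{-1}M_{h_\gamma}M_{h_\gamma}^*e^r_y
=|h_\gamma(y)|e^r_y+o(1).
\end{gather*}
Put $V_r\xi=\sum\xi(y)e^r_y$ for finitely supported $\xi$. Then
$\|aV_r\xi-V_r\pi_x(\hat a)\xi\|\to0$. Hence $\|\pi_x(\hat a)\|$ is at most
the essential norm of $a$ for almost every $x$, and so is $\|\hat a\|$.
Thus $a\mapsto\hat a$ is well defined and extends to the required
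homomorphism. Taking $\xi=\delta_x$ and integrating gives \eqref{E:state}
for polynomials, and the general case follows by density. \eop

\noindent\textbf{Proof of Theorem~\ref{T:reduce}.}
Both algebras have $\K$ as their smallest nonzero closed ideal. An
isomorphism between them therefore has the form $a\mapsto UaU^*$ with $U$
unitary. Define
$$
\rho:\W^n_\Gamma\to L^\infty(\T)\rtimes_r\Lambda,\qquad
\rho(a)=\sigma(UaU^*),
$$
and put $\tau(f)=\rho(T_f)$. For $b\in\W^{n'}_\Lambda$, formula
\eqref{E:state} exhibits
$f\mapsto\varphi(\sigma(b)^*\tau(f)\sigma(b))$ as the pointwise limit of a
sequence of weak-$*$ continuous functionals on $L^\infty(\T)$. Since $L^1$
is weakly sequentially complete, this functional is weak-$*$ continuous.
It follows that $\tau$ is normal in the GNS representation of $\varphi$.
As $\rho$ annihilates $\K$, the map $\tau$ is multiplicative on $C(\T)$.
By normality it is a $*$-homomorphism on all of $L^\infty(\T)$.

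Set $w_\gamma=\rho(C_\gamma^*)\tau(|h_\gamma|)^{-1}$. This element is
invertible, and $w_\gamma^*w_\gamma=1$ by \eqref{E:kernel}, so it is
unitary. From $C_\gamma M_z=M_\gamma C_\gamma$ we obtain
$w_\gamma^*\tau(f)w_\gamma=\tau(f\circ\gamma)$, first for $f(z)=z$ and
then, by normality, for all $f$. The identities
$C_\gamma^*C_\eta^*=C_{\gamma\eta}^*$ and \eqref{E:kernel} now give
$w_\gamma w_\eta=w_{\gamma\eta}$. By Theorem~\ref{T:as}, the covariant
pair $(\tau,w)$ defines a surjective $*$-homomorphism from
$L^\infty(\T)\rtimes_r\Gamma$ to $L^\infty(\T)\rtimes_r\Lambda$. The
kernel of $\tau$ is a proper, weak-$*$ closed, $\Gamma$-invariant ideal,
so it is zero by ergodicity. By Theorem~\ref{T:as} again, the homomorphism
is injective. \eop

\subsection{The ball}
Let $\mathbb{B}_d$ be the unit ball of $\mathbb{C}^d$. For $n\geq d$
consider the space with kernel $(1-\langle z,w\rangle)^{-n}$; this is the
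Hardy space when $n=d$. Define $T_f$ for
$f\in L^\infty(\partial\mathbb{B}_d)$ as before, with $\tilde f$ the
invariant Poisson integral. For $\Gamma<\Aut(\mathbb{B}_d)$ we
\emph{define} $\W^{d,n}_\Gamma$ to be the $C^*$-algebra generated by the
$T_f$ and the $C_\gamma$. By Lemma~\ref{L:gen} this agrees with the
earlier definition when $d=1$.

\begin{thm}\label{T:ball}
Let $\Gamma<\Aut(\mathbb{B}_d)$ and $\Lambda<\Aut(\mathbb{B}_{d'})$ be
lattices. If $\W^{d,n}_\Gamma\cong\W^{d',n'}_\Lambda$, then $d=d'$ and the
lattices are conjugate by a holomorphic or antiholomorphic automorphism of
the ball.
\end{thm}
\Prf The identities \eqref{E:kernel} hold with $\langle z,a\rangle$ in
place of $\overline az$. Lemma~\ref{L:eigen} holds for admissible
approach, by the invariant mean value property and Kor\'anyi's theorem
\cite[Chapters 4, 5]{Rud}, and the curves $\eta(rx)$ are admissible. The
proofs of Proposition~\ref{P:symbol} and Theorem~\ref{T:reduce} then apply
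with the $d$ coordinate functions in place of $z$. They give an
isomorphism of the two crossed products. The conclusion follows from
Theorem~\ref{T:lie}, proved below, since every automorphism of $PU(d,1)$
is conjugation by a holomorphic or antiholomorphic automorphism of the
ball. \eop

\section{Isomorphisms of crossed products}\label{S:orbits}

Let countable groups $\Gamma$ and $\Lambda$ act essentially freely,
ergodically and nonsingularly on nonatomic standard probability spaces $X$
and $Y$. Suppose that $\theta:X_0\to Y_0$ is a Borel map between invariant
conull sets of free points, with $\theta(\Gamma x)\subset\Lambda\theta(x)$
for all $x$. Define a cocycle $c$ and maps $q_x:\Gamma\to\Lambda$ by
$$
\theta(\gamma x)=c(\gamma,x)\theta(x),\qquad q_x(\eta)=c(\eta^{-1},x)^{-1}.
$$
Thus $q_x$ is the restriction of $\theta$ to $\Gamma x$, written in the
coordinates of Section 2. The cocycle identity gives
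\begin{equation}\label{E:equiv}
q_{\gamma x}(\gamma\eta)=c(\gamma,x)\,q_x(\eta).
\end{equation}
We call $\theta$ a \emph{coarse orbit map} if it is countable-to-one,
preimages of null sets are null, and every $q_x$ is a coarse equivalence.
A bounded orbit equivalence is an example.

\begin{prop}\label{P:orbit}
If $L^\infty(X)\rtimes_r\Gamma\cong L^\infty(Y)\rtimes_r\Lambda$, then
there is a coarse orbit map from $X$ to $Y$.
\end{prop}

Write $\cA$ and $\cB$ for the two crossed products, $\Phi:\cA\to\cB$ for
the isomorphism, and $N$ for the group measure space factor containing
$\cB$. The canonical unitaries of $\cB$ are denoted $v_\lambda$. For
finite $F\subset\Lambda$ let
$\cB_F=\sum_{\lambda\in F}L^\infty(Y)v_\lambda$, a weak-$*$ closed
subspace of $N$. The two lemmas which follow apply equally to $\Phi^{-1}$.

\begin{lem}\label{L:normal}
The map $\Phi:L^\infty(X)\to N$ is normal.
\end{lem}
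\Prf Extend this map to a normal homomorphism on $L^\infty(X)^{**}$. Let
$p\in N$ be the image of the central projection which supports the normal
functionals. That projection is fixed by every automorphism of
$L^\infty(X)$. So $p$ commutes with each $\Phi(u_\gamma)$, as well as with
$\Phi(L^\infty(X))$, and therefore $p$ is $0$ or $1$. If $p=0$, then
$\varphi\circ\Phi$ is a faithful singular state of $L^\infty(X)$. This is
impossible, since a singular state vanishes on some nonzero projection
\cite[Theorem III.3.8]{Tak}. Hence $p=1$. \eop

The next lemma adapts the Baire category argument of Braga and Farah
\cite[Lemma 4.9]{BF} to a diffuse algebra.

\begin{lem}\label{L:baire}
For each $\varepsilon>0$ there is a finite $F\subset\Lambda$ such that
$\Phi(f)$ is within $\varepsilon$ of $\cB_F$ for all $f\in L^\infty(X)$
with $\|f\|\leq1$.
\end{lem}
\Prf Each such $f$ is an average of two unitaries, so it suffices to treat
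unitaries, with $4\varepsilon$ in place of $\varepsilon$. Assume
$\varepsilon\leq1$. The unitary group of $L^\infty(X)$ is Polish in the
topology of convergence in measure. It is the countable union of the sets
$$
Z_F=\{u:\|\Phi(u)-b\|\leq\varepsilon\text{ for some }b\in\cB_F\}.
$$
These sets are closed, by Lemma~\ref{L:normal} and the weak-$*$
compactness of balls in $\cB_F$. So some $Z_F$ has an interior point
$u_0$. There is then $\delta>0$ such that $u_0u\in Z_F$ whenever
$m\{u\neq1\}<\delta$. For such $u$, the element
$\Phi(u)=\Phi(u_0)^*\Phi(u_0u)$ is within $3\varepsilon$ of
$\cB_{F^{-1}F}$.

Write $1=p_1+\dots+p_k$, where the $p_i\in L^\infty(X)$ are projections of
measure less than $\delta$. Any unitary $u$ can be written as
$\sum p_iu_ip_i$ with $u_i=up_i+1-p_i$. Choose $b_i\in\cB_{F^{-1}F}$
within $3\varepsilon$ of $\Phi(u_i)$. Since the $\Phi(p_i)$ are mutually
orthogonal,
$$
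\Big\|\Phi(u)-\sum_i\Phi(p_i)b_i\Phi(p_i)\Big\|\leq3\varepsilon.
$$
We have $\|b_i\|\leq4$, and the $p_i$ do not depend on $u$. So we may
replace each $\Phi(p_i)$ by a fixed element of some $\cB_{F_1}$, at the
cost of a further error $\varepsilon$. Thus $\Phi(u)$ is within
$4\varepsilon$ of $\cB_{F_1F^{-1}FF_1}$. \eop

\noindent\textbf{Proof of Proposition~\ref{P:orbit}.}
We first pass to compact models. By enlarging alternately on the two
sides, choose separable, unital, invariant, weak-$*$ dense
$C^*$-subalgebras $A_0\subset L^\infty(X)$ and $B_0\subset L^\infty(Y)$
such that $\Phi(A_0\rtimes_r\Gamma)=B_0\rtimes_r\Lambda$. We can arrange
at the same time that the approximants in Lemma~\ref{L:baire}, for $\Phi$
on $A_0$ and for $\Phi^{-1}$ on $B_0$, may be taken in these smaller
crossed products. Replacing $X$ and $Y$ by the spectra of $A_0$ and $B_0$
changes the actions only by an isomorphism modulo null sets. So we may
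assume that $X$ and $Y$ are compact metrizable and that $\Phi$ maps
$C(X)\rtimes_r\Gamma$ onto $C(Y)\rtimes_r\Lambda$. Now $\pi_x$ is an
irreducible representation for every free $x$.

For free $x$ define a probability measure $\nu_x$ on $Y$ by
$$
\int f\,d\nu_x=\langle\pi_x(\Phi^{-1}f)\delta_x,\delta_x\rangle,\qquad f\in C(Y).
$$
By Lemma~\ref{L:normal}, $\int\nu_x\,dm(x)$ is absolutely continuous. So
for each null set $Z\subset Y$,
\begin{equation}\label{E:null}
\nu_x(Z)=0\quad\text{for almost every }x.
\end{equation}
In particular there is an invariant conull Borel set $X_0$ of free points
such that $\nu_x$ is carried by the free points of $Y$ for $x\in X_0$.

Fix $x\in X_0$. By Lemma~\ref{L:baire}, the vectors
$\pi_x(\Phi^{-1}f)\delta_x$, with $f$ in the unit ball of $C(Y)$, form a
totally bounded set. That is, this ball is totally bounded in
$L^2(\nu_x)$. Therefore $\nu_x$ has an atom. Let $\theta(x)$ be an atom of
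largest mass, chosen in a Borel way from the finitely many candidates, and
put $y=\theta(x)$.

There is a unit vector $\xi\in\ell^2(\Gamma x)$ with
$\pi_x(\Phi^{-1}f)\xi=f(y)\xi$ for all $f\in C(Y)$. The vectors
$\pi_x(\Phi^{-1}v_\lambda)\xi$ are eigenvectors for the distinct points
$\lambda y$, so they are orthonormal. They span a reducing subspace, which
must be the whole space. We obtain a unitary
$w:\ell^2(\Gamma x)\to\ell^2(\Lambda y)$ with
$$
w\pi_x(a)w^*=\pi_y(\Phi a),\qquad a\in C(X)\rtimes_r\Gamma.
$$
For $x'\in\Gamma x$, the measure $\nu_{x'}$ is then carried by $\Lambda y$
and gives mass $|\langle w\delta_{x'},\delta_{y'}\rangle|^2$ to $y'$. In
particular $\theta(\Gamma x)\subset\Lambda y$. If $\theta(x')=\theta(x)$,
then $\pi_{x'}$ and $\pi_x$ are equivalent, so $x'\in\Gamma x$. Thus
$\theta$ is countable-to-one. By \eqref{E:null}, preimages of null sets
are null.

It remains to check the hypothesis of Theorem~\ref{T:roe}. Let
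$\varepsilon$ and $F$ be as in Lemma~\ref{L:baire}. The contractions on
$\ell^2(\Lambda y)$ which are within $\varepsilon$ of
$\sum_{\lambda\in F}\ell^\infty(\Lambda y)\pi_y(v_\lambda)$ form a
weak-$*$ closed set. This set contains $w\pi_x(f)w^*$ for all $f$ in the
unit ball of $C(X)$, and these $\pi_x(f)$ are weak-$*$ dense in the unit
ball of $\ell^\infty(\Gamma x)$. Since $\varepsilon$ is arbitrary,
$w\ell^\infty(\Gamma x)w^*\subset C^*_u(\Lambda y)$. Also
$w\pi_x(u_\gamma)w^*=\pi_y(\Phi u_\gamma)\in C^*_u(\Lambda y)$. So
$wC^*_u(\Gamma x)w^*\subset C^*_u(\Lambda y)$, and the same argument for
$\Phi^{-1}$ gives equality. By Theorem~\ref{T:roe}, $\theta$ restricts to
a coarse equivalence $\Gamma x\to\Lambda y$. \eop

\section{Rigidity of boundary actions}

\begin{thm}\label{T:orbit}
Let $\Gamma<G$ and $\Lambda<H$ be lattices. If there is a coarse orbit map
from $G/P$ to $H/Q$, then some isomorphism $G\to H$ carries $\Gamma$ into
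$\Lambda$.
\end{thm}

We keep the notation $\theta$, $c$, $q_x$ of Section~\ref{S:orbits}, and
we discard invariant null sets without comment. By Theorem~\ref{T:qi} we
may take $H=G$, with both lattices acting on $X=G/P$. In every case we
will verify the hypothesis of the following lemma.

\begin{lem}\label{L:algebraic}
Suppose that there is a Borel map $x\mapsto\alpha_x\in\Aut(G)$ with
\begin{equation}\label{E:alg}
\alpha_{\gamma x}\circ\Ad\gamma=\Ad c(\gamma,x)\circ\alpha_x
\end{equation}
for all $\gamma\in\Gamma$ and almost every $x$. Then some automorphism of
$G$ carries $\Gamma$ into $\Lambda$.
\end{lem}
\Prf The class of $\alpha_x$ in the finite group $\operatorname{Out}(G)$
is $\Gamma$-invariant, hence essentially constant. After applying a fixed
automorphism to $\Lambda$ and $c$, we may assume that $\alpha_x=\Ad g_x$
with $g_x\in G$. Then
\begin{equation}\label{E:gx}
g_{\gamma x}\gamma=c(\gamma,x)g_x.
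\end{equation}
So $\Psi(\Gamma g)=\Lambda g_{gP}\,g$ is a well-defined $P$-equivariant
map from $\Gamma\backslash G$ to $\Lambda\backslash G$. The image of Haar
measure on the graph of $\Psi$ is $P$-invariant, hence $G$-invariant by
Theorem~\ref{T:mozes}. Thus $\Psi(\Gamma gg')=\Psi(\Gamma g)g'$ for almost
every pair $(g,g')$. This says that the coset $\Lambda g_x$ is almost
everywhere equal to a constant $\Lambda g_0$. Now \eqref{E:gx} gives
$g_0\Gamma g_0^{-1}\subset\Lambda$. \eop

\subsection{Fuchsian lattices}
Let $G=PSL_2(\R)$ and $X=\R\cup\{\infty\}$. After conjugating, we may
assume that $\infty$ is not a cusp of either lattice. Both groups are word
hyperbolic. The orbit map in the hyperbolic plane induces a continuous
equivariant surjection $\pr:\partial\Gamma\to X$ from the Gromov boundary,
and likewise for $\Lambda$.

In the cocompact case $\pr$ is a homeomorphism. Otherwise
$\partial\Gamma$ is the space of ends of the tree dual to a tessellation
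by ideal polygons, and $\pr$ is one-to-one except over the cusps, where it
is two-to-one \cite{Flo}. In that case every clopen subset of
$\partial\Gamma$ corresponds to a finite union of arcs with disjoint
interiors whose endpoints are cusps.

We identify points which are not cusps with their lifts, and nonatomic
measures on $X$ with their lifts. Each $q_x$ induces a homeomorphism
$\partial\Gamma\to\partial\Lambda$, which we also call $q_x$. It depends
on $x$ in a Borel way, and \eqref{E:equiv} becomes
\begin{equation}\label{E:bdry}
q_{\gamma x}\circ\gamma=c(\gamma,x)\circ q_x.
\end{equation}
Let $t,a_k\in G$ be the maps $t(y)=y+1$ and $a_k(y)=ky$.

\begin{lem}\label{L:fix}
For almost every $x$ we have $q_x(x)=\theta(x)$.
\end{lem}
\Prf By \eqref{E:bdry}, the map $\psi(x)=\pr(q_x^{-1}\theta(x))$ commutes
with $\Gamma$. So $\beta(g)=g^{-1}\psi(g\infty)$ is a function on
$\Gamma\backslash G$, and $\beta(gt)=\beta(g)-1$. By Poincar\'e
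recurrence, $\beta=\infty$ almost everywhere. Thus $\psi(x)=x$. \eop

For $x\in\R$ let $\ell_x$ be the measure $dy/(x-y)^2$ on
$X\setminus\{x\}$. We have $g_*\ell_x=g'(x)\ell_{gx}$ for $g\in G$. If
$g\infty=x$, then $g^{-1}_*\ell_x$ is a multiple of Lebesgue measure on
$\R$. The following lemma is the heart of the argument.

\begin{lem}\label{L:measure}
For almost every $x$, the measure $(q_x^{-1})_*\ell_{\theta(x)}$ is a
positive multiple of $\ell_x$.
\end{lem}
\Prf By the Lusin--Novikov theorem, $X$ splits into countably many Borel
sets on which $\theta$ is injective. Since preimages of null sets are
null, $\theta$ has a Jacobian $J(x)\in(0,\infty)$ with respect to Lebesgue
measure almost everywhere on each piece. Writing $c'$ for the derivative
of $c(\gamma,x)$, the chain rule reads
$$
J(\gamma x)\gamma'(x)=c'(\theta(x))J(x).
$$
Put $\omega_x=J(x)\,(q_x^{-1})_*\ell_{\theta(x)}$, regarded as a measure
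on $X$. It is nonzero and nonatomic. By Lemma~\ref{L:fix} it is finite on
compact subsets of $X\setminus\{x\}$. The chain rule and \eqref{E:bdry}
give $\gamma_*\omega_x=\gamma'(x)\omega_{\gamma x}$, the same rule as for
$\ell_x$. Therefore
$$
\kappa(g)=\frac{\omega_x(g[0,1))}{\ell_x(g[0,1))},\qquad x=g\infty,
$$
is a finite nonnegative measurable function on $\Gamma\backslash G$.

The arc $ga_k[0,1)$ is the disjoint union of the $k$ arcs $gt^j[0,1)$,
$0\leq j<k$, and these have equal $\ell_x$-measure. So
$$
\kappa(ga_k)=\frac1k\sum_{j=0}^{k-1}\kappa(gt^j).
$$
By Moore's theorem and the ergodic theorem, the right side converges
almost everywhere to the constant $\int\kappa\in[0,\infty]$. The left side
has the same distribution as $\kappa$ for every $k$. Hence $\kappa$ is
essentially constant. By Fubini's theorem, for almost every $x$ the
measures $\omega_x$ and $\kappa\ell_x$ agree on a dense set of arcs in
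$X\setminus\{x\}$, so they are equal. \eop

Suppose now that the lattices are cocompact. Then $q_x$ is a homeomorphism
from $X\setminus\{x\}$ onto $X\setminus\{\theta(x)\}$. In the coordinates
$1/(x-y)$ and $1/(\theta(x)-y)$ it is a homeomorphism of $\R$ which
multiplies Lebesgue measure by a constant, so it is affine. Thus
$q_x\in PGL_2(\R)$, and $\alpha_x=\Ad q_x$ satisfies \eqref{E:alg}.

Suppose instead that the lattices have cusps. Now $q_x$ is a homeomorphism
of Cantor sets and is not known to respect the circular order, so we argue
differently.

\begin{lem}\label{L:analytic}
Up to a null set, $X$ is a countable disjoint union of Borel sets $E_i$ of
positive measure such that $\theta=\theta_i$ on $E_i$, where $\theta_i$ is
real analytic with nonvanishing derivative on an open interval containing
$E_i$.
\end{lem}
\Prf If $I$ is the arc from $a$ to $b$ and $x\notin I$, then
$\ell_x(I)=\frac1{x-b}-\frac1{x-a}$. Given $x$, choose two adjacent arcs
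$I_1=[a,b]$ and $I_2=[b,e]$ which do not contain $x$, are bounded by
cusps, and correspond to clopen subsets of $\partial\Gamma$. Their images
under $q_x$ are clopen, so they correspond to finite unions of arcs
bounded by cusps of $\Lambda$. By Lemma~\ref{L:measure},
$$
\frac{(b-a)(x-e)}{(e-b)(x-a)}=\frac{\ell_x(I_1)}{\ell_x(I_2)}
=\frac{\ell_{\theta(x)}(q_xI_1)}{\ell_{\theta(x)}(q_xI_2)}.
$$
The left side is a M\"obius function of $x$, and the right side is a
rational function of $\theta(x)$. Both functions come from countable
lists, as there are only countably many cusps. So $X$ splits into
countably many Borel sets, on each of which $x=R(\theta(x))$ for a fixed
real rational function $R$. On a piece of positive measure $R$ is not
constant. Discarding its critical values and splitting further, we find
that $\theta$ agrees with an analytic branch of $R^{-1}$. \eop

For $x\in E_i$ let $S(x)$ be the Schwarzian derivative of $\theta_i$ at
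$x$. Fix $\gamma\in\Gamma$, $\lambda\in\Lambda$ and indices $i,j$. On the
set of $x\in E_i$ with $\gamma x\in E_j$ and $c(\gamma,x)=\lambda$ we have
\begin{equation}\label{E:germ}
\theta_j\circ\gamma=\lambda\circ\theta_i.
\end{equation}
By analyticity, \eqref{E:germ} holds in a neighborhood of almost every
point of this set. Hence $S(\gamma x)\gamma'(x)^2=S(x)$ almost everywhere.
It follows that
$$
s(g)=\frac{S(x)}{\ell_x(g[0,1))^2},\qquad x=g\infty,
$$
is a finite measurable function on $\Gamma\backslash G$. It satisfies
$s(ga_2)=s(g)/4$, so it vanishes almost everywhere by Poincar\'e
recurrence. The Schwarzian of $\theta_i$ thus vanishes on a set of
positive measure, and so $\theta_i\in PGL_2(\R)$. Put
$\alpha_x=\Ad\theta_i$ for $x\in E_i$. Then \eqref{E:germ} gives
\eqref{E:alg}. This proves Theorem~\ref{T:orbit} for $G=PSL_2(\R)$.

\subsection{Other Lie groups}
In case (2) of Theorem~\ref{T:qi}, let $\alpha_x$ be the automorphism at
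bounded distance from $q_x$. The graph of $x\mapsto\alpha_x$ is Borel, so
the map is Borel. Right multiplication by a fixed element moves points a
bounded distance in a left-invariant metric. Hence \eqref{E:equiv} and the
uniqueness of $\alpha_x$ give \eqref{E:alg}.

In case (1) we use invariant measurable conformal structures, following
Mostow \cite{Mos} and Sullivan \cite{Sul1}. The boundary homeomorphisms
$q_x$ satisfy \eqref{E:bdry}. For almost every $(x,y)\in X\times X$, let
$\Sigma(x,y)$ be the conformal structure on the horizontal space at $y$
obtained by pulling back the standard one by the differential of $q_x$ at
$y$. This is measurable in $(x,y)$. Since $G$ acts conformally,
\eqref{E:bdry} gives $\Sigma(\gamma x,\gamma y)=\gamma_*\Sigma(x,y)$.

Fix distinct points $x_0,y_0\in X$. The $G$-orbit of $(x_0,y_0)$ is
conull, and the stabilizer is $MA$, where $A\cong\R$ and $M$ is compact.
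On the horizontal space at $y_0$, the group $A$ acts by scalars and $M$
acts transitively on the unit sphere. (It acts as $SO(k-1)$ for real
hyperbolic $k$-space, $k\geq3$, and as $U(k-1)$ for complex hyperbolic
$k$-space, $k\geq2$.) The map
$$
g\mapsto g^*\Sigma(gx_0,gy_0)
$$
is defined on $\Gamma\backslash G$ and is $A$-invariant, so it is
essentially constant by Moore's theorem. It is also $M$-equivariant. Its
value is therefore $M$-invariant, and must be the standard structure. So
for almost every $x$ the differential of $q_x$ is conformal almost
everywhere. By Theorem~\ref{T:qi}, $q_x$ is the boundary map of an
isometry. Let $\alpha_x$ be conjugation by this isometry; then
\eqref{E:bdry} gives \eqref{E:alg}. The proof of Theorem~\ref{T:orbit} is
complete. $\square$

\subsection{Proofs of the main theorems}\

\smallskip
\noindent\textbf{Proof of Theorem~\ref{T:lie}.}
An isomorphism as in (3) conjugates the two actions by a diffeomorphism,
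so (3) implies (1) and (2). Each of (1) and (2) yields coarse orbit maps
in both directions; for (1) this is Proposition~\ref{P:orbit}. By
Theorem~\ref{T:orbit} there are isomorphisms $\alpha:G\to H$ and
$\alpha':H\to G$ with $\alpha(\Gamma)\subset\Lambda$ and
$\alpha'(\Lambda)\subset\Gamma$. Automorphisms of $G$ preserve Haar
measure, so the subgroup $\alpha'\alpha(\Gamma)$ of $\Gamma$ has the same
covolume as $\Gamma$. Thus it equals $\Gamma$, and
$\alpha(\Gamma)=\Lambda$. \eop

\noindent\textbf{Proof of Theorem~\ref{T:main}.}
Suppose that $\W^n_\Gamma\cong\W^{n'}_\Lambda$. By Theorem~\ref{T:reduce},
$L^\infty(\T)\rtimes_r\Lambda$ is isomorphic to
$L^\infty(\T)\rtimes_r\Gamma$, so it is nuclear and has trivial center. We
claim that $\Lambda$ is a lattice.

The action of $\Lambda$ on $\T$ is essentially free. It is ergodic, since
invariant functions are central. Its von Neumann algebra is injective, so
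the action is amenable \cite{Zim77}. By Proposition~\ref{P:orbit},
$\Lambda$ is coarsely equivalent to $\Gamma$. It is therefore finitely
generated and not amenable, and in particular not solvable. A nonsolvable
subgroup of $PSL_2(\R)$ is discrete or dense, and a countable dense
subgroup does not act amenably on $\T$ \cite{CG,Zim87}. So $\Lambda$ is
discrete. By ergodicity its limit set is all of $\T$, and a finitely
generated Fuchsian group with this property is a lattice.

Theorem~\ref{T:lie} now provides an automorphism of $\Aut(\D)$ carrying
$\Gamma$ onto $\Lambda$. Every such automorphism is conjugation by a
conformal or anticonformal automorphism of $\D$.

For the converse, let $g\in\Aut(\D)$. By \eqref{E:kernel}, the operator
$M_{1/h_g}C_g$ is unitary. It conjugates $M_u$ to $M_{u\circ g}$ and
$C_\gamma$ to $M_{1/h_g}C_{g^{-1}\gamma g}M_{h_g}$. So it conjugates
$\W^n_\Gamma$ onto $\W^n_{g^{-1}\Gamma g}$. Next let
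$\jmath(z)=\overline z$, and let $V$ be the antiunitary operator
$(Vf)(z)=\overline{f(\overline z)}$. Then $VM_uV=M_{Vu}$ and
$VC_\gamma V=C_{\jmath\gamma\jmath}$. Thus $a\mapsto Va^*V$ is an
anti-isomorphism of $\W^n_\Gamma$ onto $\W^n_{\jmath\Gamma\jmath}$. Every
anticonformal automorphism is the composition of $\jmath$ with a conformal
one, so the theorem follows. \eop

We close with two remarks on the scope of these results. Finite covolume
cannot be dropped from Theorem~\ref{T:lie}. Any two Fuchsian Schottky
groups of the same rank act on $\T$ with a fundamental domain of positive
measure, so their actions are conjugate modulo null sets and their crossed
products are isomorphic. Also, the crossed product does not detect
orientation. We have not determined whether $\W^n_\Gamma$ does, that is,
whether it can be isomorphic to its opposite algebra when $\D/\Gamma$ has
no anticonformal symmetry.

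\end{document}
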